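\documentclass[11pt]{article}
\usepackage{algorithm,algpseudocode,amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Po}{\mathcal{P}_{\Omega}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Ct}{C_{\mathrm{thresh}}}
\newcommand{\Ci}{C_{\mathrm{init}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{A Short Leave-One-Out Analysis for Nonconvex Robust Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit robust matrix completion (RMC), in which a low-rank matrix is to be recovered from a random sample of its entries, some of them corrupted by outliers. Wang and Wei proved that singular value projection, alternated with a Lipschitz thresholding step, converges linearly in the entrywise norm without regularization or sample splitting. We give a short, self-contained proof of their theorem. The proof compares matrices and spectral projectors directly, so it involves no alignment of singular vectors and no separate analysis of the first iterate. Its only probabilistic tool is the matrix Bernstein inequality. It also needs weaker hypotheses: a sampling rate of order $\kappa^2\mu^2r^2\log n/n$ and an outlier fraction of order $1/(\kappa\mu r)$.
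\end{abstract}

\section{Introduction}

An incoherent low-rank matrix can be recovered from a few random entries by convex programming \cite{CR}. Among the cheaper nonconvex alternatives, one of the simplest is singular value projection (SVP) \cite{JMD}, which follows each gradient step by a truncated SVD. The main obstacle in analyzing such methods is that every iteration reuses the same samples. The leave-one-out technique deals with this by comparing the iterates with auxiliary ones that never see a given row of samples. It has been applied to spectral methods \cite{AFWZ}, to gradient descent \cite{MWCC}, and, by Ding and Chen \cite{DC}, to SVP for positive semidefinite matrices.

In robust matrix completion (RMC) the data are
\[
M_{ij}=L^\star_{ij}+S^\star_{ij},\qquad (i,j)\in\Omega,
\]
where $L^\star\in\mathbb{R}^{n\times n}$ has rank $r$ and $S^\star$ holds sparse outliers of arbitrary size. Early nonconvex guarantees relied on projections that enforce incoherence \cite{YPCC} or on sample splitting \cite{CGJ}. Wang and Wei \cite{WW} dispensed with both. They proved entrywise linear convergence of SVP with a general thresholding step when, in the notation of Section~\ref{sec:notation},
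\begin{equation}\label{eq:old}
p\gtrsim\frac{\kappa^4\mu^3r^3\log n}{n},\qquad \alpha\lesssim\frac{1}{\kappa^2\mu^2r^2}.
\end{equation}
Their proof follows the singular vectors of $2n+1$ sequences. These are aligned with the ground truth and with one another by Procrustes rotations, and the first iterate is handled by a long argument of its own.

Fu, Wang and Wei \cite{FWW} later extended this framework to an accelerated algorithm and to noisy data. Their Table~1 quotes the result of \cite{WW} in the sharper form
\begin{equation}\label{eq:later}
p\gtrsim\frac{\kappa^4\mu^2r^2\log n}{n},\qquad \alpha\lesssim\frac{1}{\kappa^2\mu r}.
\end{equation}
(Our comments on the proof in \cite{WW}, and the lemma numbers we cite, refer to its July 2024 version.) In the absence of outliers, Cai, Lu and You \cite{CLY} obtain nearly optimal sample complexity for Riemannian methods. They measure the error in a single matrix norm that combines spectral, row, column and entrywise information, and they analyze their multiscale initialization on independent subsamples. The guarantees proved in \cite{FWW,CLY} concern algorithms different from the one studied here.

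\subsection{Main Contributions}

\begin{enumerate}
\item We give a short proof of the main theorem of \cite{WW}. It consists of three elementary lemmas and one induction. Apart from basic linear algebra, the only result used without proof is the matrix Bernstein inequality.
\item The proof works under $p\gtrsim\kappa^2\mu^2r^2\log n/n$ and $\alpha\lesssim1/(\kappa\mu r)$, so it covers both \eqref{eq:old} and \eqref{eq:later}.
\end{enumerate}
The argument is still a leave-one-out induction, and its auxiliary sequences are those of \cite{DC,WW}. From \cite{WW} we also take the thresholding estimate, the idea of passing to the $j$-th sequence in order to bound the $j$-th row, and the idea of solving for row norms and leave-one-out distances together. The simplification has three sources.
\begin{itemize}
\item \emph{No singular vectors are tracked.} An iterate and the projector onto its range are both functions of one symmetric matrix, and a single Lipschitz estimate controls the two (Lemma~\ref{lem:trunc}). This removes the rotations, the commutator estimates that accompany them, and the Davis--Kahan theorem.
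\item \emph{The error is measured in the Schur multiplier norm.} This norm bounds the entries of the error, and it bounds the spectral norm of the sampled error with no loss in the rank. The induction can then start from $L^0=0$, where its hypotheses are immediate.
\item \emph{Outliers are merged with the sampling weights.} When two sequences are compared, thresholding only adds a sparse matrix to the matrix of weights, so one estimate handles both effects.
\end{itemize}

\subsection{Assumptions and Notations}\label{sec:notation}

Let $L^\star=U^\star\Sigma^\star(V^\star)^\top$ be a compact SVD, with singular values $\sigma_1^\star\ge\dots\ge\sigma_r^\star>0$, and put $\kappa:=\sigma_1^\star/\sigma_r^\star$. We write $\|Z\|_2$, $\|Z\|_\F$ and $\|Z\|_\infty$ for the spectral norm, the Frobenius norm and the largest absolute entry of $Z$. The largest $\ell_2$ norm and the largest $\ell_1$ norm of a row are $\|Z\|_{2,\infty}$ and $\|Z\|_{1,\infty}$. The assumptions are those of \cite{WW}.

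\medskip
\noindent\textbf{Assumption 1.} $\|U^\star\|_{2,\infty}\le\sqrt{\mu r/n}$ and $\|V^\star\|_{2,\infty}\le\sqrt{\mu r/n}$. (This forces $\mu\ge1$.)

\smallskip
\noindent\textbf{Assumption 2.} The indicators $\delta_{ij}$ of the events $(i,j)\in\Omega$ are independent, each with mean $p$.

\smallskip
\noindent\textbf{Assumption 3.} The set $\Omega_{S^\star}:=\Omega\cap\Supp(S^\star)$ has at most $2\alpha pn$ elements in each row and in each column.

\medskip
\noindent\textbf{Remark 1.} The matrices $L^\star$ and $S^\star$ are fixed, and outliers drawn independently of $\Omega$ are covered by conditioning. The same convention is implicit in \cite[Section 3]{WW}, where sequences built from $S^\star$ are independent of a row of indicators. We use it at that point only. Nothing is assumed about the signs or sizes of the outliers.

\medskip
The operator $\Po$ sets the entries outside $\Omega$ to zero, and $\mathcal P_r$ returns a best rank-$r$ approximation. The entrywise product is $\circ$, the standard basis vectors are $e_j$, and $H_{[j]}$ is the diagonal matrix whose diagonal is the $j$-th row of $H$. The \emph{Schur multiplier norm} is
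\[
\|X\|_\circ:=\max_{\|H\|_2\le1}\|H\circ X\|_2 .
\]
Taking $H=e_ie_j^\top$ shows that $\|X\|_\infty\le\|X\|_\circ$. We freely use the bounds $\|XY\|_{2,\infty}\le\|X\|_{2,\infty}\|Y\|_2$ and $\|XY\|_{2,\infty}\le\|X\|_{1,\infty}\|Y\|_{2,\infty}$, as well as $\|X\|_2\le\|X\|_{1,\infty}$ for symmetric $X$.

\section{Algorithm and Main Result}

Algorithm~\ref{alg} is the method of \cite{WW}. The thresholding function $\T_\lambda$ acts entrywise. It is required to satisfy the following, for some constants $K,B>0$ and all $\lambda>0$:
\begin{enumerate}[label=\textbf{P.\arabic*},leftmargin=3.5em]
\item $\T_\lambda(x)=0$ whenever $|x|\le\lambda$;
\item $|\T_\lambda(x)-\T_\lambda(y)|\le K|x-y|$ for all $x,y$;
\item $|\T_\lambda(x)-x|\le B\lambda$ for all $x$.
\end{enumerate}
Soft-thresholding and SCAD are examples.

\begin{algorithm}[ht]
\caption{SVP with thresholding \cite{WW}}\label{alg}
\begin{algorithmic}[1]
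\State Choose $\beta>0$ and $\gamma\in(0,1)$, and set $L^0=0$.
\For{$t=0,1,\dots$}
\State $S^t=\T_{\xi^t}\big(\Po(M-L^t)\big)$, where $\xi^t=\beta\gamma^t$
\State $L^{t+1}=\mathcal P_r\big(L^t-p^{-1}\Po(L^t+S^t-M)\big)$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $c=1/5000$, $a>0$ and $T\ge1$. Run Algorithm~\ref{alg} with a thresholding function satisfying \textup{P.1--P.3} and with $\frac{\mu r}{n}\sigma_1^\star\le\beta\le\Ci\frac{\mu r}{n}\sigma_1^\star$, where $\Ci\ge1$. Put $\Ct:=(K+B)\Ci$. Suppose that Assumptions 1--3 hold with
\[
p\ge\frac{3a}{c^2\gamma^2}\cdot\frac{\kappa^2\mu^2r^2\log n}{n},
\qquad
\alpha\le\frac{c}{2\kappa\mu r}\cdot\frac{\gamma}{\Ct}.
\]
Then, outside an event of probability at most $20\,Tn^{2-a}$, for all $0\le t\le T$,
\[
\|L^t-L^\star\|_\infty\le\frac{\mu r}{n}\sigma_1^\star\gamma^t,\qquad
\Supp(S^t)\subseteq\Omega_{S^\star},\qquad
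\|\Po(S^t-S^\star)\|_\infty\le\Ct\frac{\mu r}{n}\sigma_1^\star\gamma^t .
\]
\end{theorem}

\noindent\textbf{Remark 2.} For $T=n^{O(1)}$, a large enough constant $a$ makes the failure probability $O(n^{-C})$ for any prescribed $C$. The conclusions, and the dependence on $\gamma$ and $\Ct$, are those of \cite[Theorem 1]{WW}. Since $\kappa,\mu,r\ge1$, that theorem follows with $C_{\mathrm{sample}}=3a/c^2$ and $c_{\mathrm{outlier}}=c/2$.

\section{Proof Outline}\label{sec:outline}

We may assume $\sigma_r^\star=1$. Indeed, divide the data and $\beta$ by $\sigma=\sigma_r^\star$ and replace $\T_\lambda(x)$ by $\T_{\sigma\lambda}(\sigma x)/\sigma$. This divides all iterates by $\sigma$ and preserves $K$ and $B$. Set
\[
u:=\sqrt{\frac{\mu r}{n}},\qquad w:=\frac{c\gamma}{\kappa u^2}\le n .
\]
The conditions on $p$, $\alpha$ and $\beta$ now read
\begin{equation}\label{eq:param}
pw^2\ge3an\log n,\qquad 2\alpha n\Ct\le w,\qquad \kappa u^2\gamma^t\le\xi^t\le\Ci\,\kappa u^2\gamma^t .
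\end{equation}
As in \cite[Lemma 2]{WW}, if $|x|\le\kappa u^2\gamma^t$, then
\begin{equation}\label{eq:thresh}
|\T_{\xi^t}(s+x)-s|\le
\begin{cases}0,&s=0,\\ \Ct\,\kappa u^2\gamma^t,&s\ne0.\end{cases}
\end{equation}
The first case is P.1. In the second, inserting $\T_{\xi^t}(s)$ and using P.2 and P.3 bounds the left side by $K|x|+B\xi^t\le(K+B)\xi^t$.

To treat rows and columns together, we use the dilation $\widehat Z:=\left[\begin{smallmatrix}0&Z\\Z^\top&0\end{smallmatrix}\right]$. Let $A^\star:=\widehat{L^\star}$. Its nonzero eigenvalues are $\pm\sigma_i^\star$, so they have modulus between $1$ and $\kappa$. The orthogonal projector onto its range is $P^\star=\diag\big(U^\star(U^\star)^\top,V^\star(V^\star)^\top\big)$, and $\|P^\star\|_{2,\infty}\le u$. Let $\Gamma$ and $W$ be the dilations of the matrices $(\delta_{ij}/p)$ and $(1-\delta_{ij}/p)$. For symmetric $A\in\mathbb{R}^{2n\times2n}$, define the symmetric matrices
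\[
R_t(A):=\Gamma\circ\Big(\widehat{S^\star}-\T_{\xi^t}\big(\widehat{S^\star}+A^\star-A\big)\Big),
\qquad
\Er_t(A):=W\circ(A-A^\star)+R_t(A).
\]
Then $A^\star+\Er_t(\widehat{L^t})$ is the dilation of $L^t-p^{-1}\Po(L^t+S^t-M)$.

Let $g(\lambda):=\mathbf 1_{\{|\lambda|>1/2\}}$ and $f(\lambda):=\lambda g(\lambda)$. These functions act on a symmetric matrix through its eigenvalues. For $1\le m\le2n$, put $J_m:=I-e_me_m^\top$ and define the $m$-th leave-one-out sequence by $A^{0,m}:=0$ and
\begin{equation}\label{eq:loo}
A^{t+1,m}=f(A^\star+E^{t,m}),\qquad E^{t,m}:=J_m\,\Er_t(A^{t,m})\,J_m .
\end{equation}
Since $\Er_t$ acts entrywise, this sequence never uses the indicators in row and column $m$ of the dilation. It is therefore independent of $W_{[m]}$.

The index $m=0$ stands for the algorithm itself: $A^{t,0}:=\widehat{L^t}$ and $J_0:=I$. Recursion \eqref{eq:loo} also holds for $m=0$ whenever $\|E^{t,0}\|_2<1/2$. In that case Weyl's inequality shows that the argument of $\mathcal P_r$ has exactly $r$ singular values above $1/2$, and $f$ keeps exactly these. For $0\le m\le 2n$, let $P^{t,m}$ be the orthogonal projector onto the range of $A^{t,m}$.

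We need three lemmas, all proved in Appendix~\ref{app}. The first collects known facts on entrywise products. Part (a) goes back to Schur \cite{Schur}, part (b) is a form of \cite[Lemma 8]{CL}, and part (c) is \cite[Lemma 11]{WW}.

\begin{lemma}\label{lem:had}
For matrices of compatible sizes:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|XY^\top\|_\circ\le\|X\|_{2,\infty}\|Y\|_{2,\infty}$;
\item $\|(H\circ(XY^\top))Z\|_\F\le\|H\|_2\|X\|_{2,\infty}\|Y\|_\F\|Z\|_{2,\infty}$;
\item $\|(H\circ(XY^\top))Z\|_\F\le\|X\|_\F\max_j\|Y^\top H_{[j]}Z\|_2$.
\end{enumerate}
\end{lemma}

The second contains all the perturbation theory that we use. None of its bounds involves $\kappa$.

\begin{lemma}\label{lem:trunc}
Let $E,E'$ be symmetric with $\|E\|_2,\|E'\|_2\le\eta\le1/8$. Put $A=f(A^\star+E)$ and $P=g(A^\star+E)$, and define $A',P'$ from $E'$ in the same way. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
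\item $\max\{\|A-A'\|_\F,\|P-P'\|_\F\}\le4\|(E-E')P'\|_\F$;
\item if $e_j^\top E=0$, then $\|e_j^\top P\|_2\le2u$ and $\|e_j^\top(A-A^\star)\|_2\le2\eta u$;
\item $\|A-A^\star\|_\circ\le(\|P\|_{2,\infty}+u)\|A-A^\star\|_{2,\infty}+2\eta u\|P\|_{2,\infty}$.
\end{enumerate}
\end{lemma}

The third is the only probabilistic step. It depends neither on Assumption 3 nor on any induction hypothesis.

\begin{lemma}\label{lem:prob}
With probability at least $1-20\,Tn^{2-a}$, we have $\|W\|_2\le w$ and
\begin{equation}\label{eq:event}
\|Y^\top W_{[j]}P^{t+1,j}\|_2\le w\,\|Y\|_{2,\infty}\|P^{t+1,j}\|_{2,\infty}
\end{equation}
for all $0\le t<T$ and $1\le j\le2n$, and for both $Y=P^{t,j}$ and $Y=(A^{t,j}-A^\star)e_j$.
\end{lemma}

On this event the rest of the argument is deterministic. We measure the distance between the sequences by
\[
d_t:=\max_{1\le m\le2n}\max\big\{\|A^{t,0}-A^{t,m}\|_\F,\ \|P^{t,0}-P^{t,m}\|_\F\big\}.
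\]

\begin{theorem}\label{thm:ind}
Under the hypotheses of Theorem~\ref{thm:main} and on the event of Lemma~\ref{lem:prob}, for all $0\le t\le T$ and $0\le m\le2n$,
\begin{subequations}\label{eq:ind}
\begin{align}
\|A^{t,m}-A^\star\|_\circ&\le\kappa u^2\gamma^t,\label{eq:err}\\
\|P^{t,m}\|_{2,\infty}&\le4u,\label{eq:inc}\\
d_t&\le u\gamma^t.\label{eq:prox}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:err} with $m=0$,
\[
\|L^t-L^\star\|_\infty\le\|A^{t,0}-A^\star\|_\circ\le\kappa u^2\gamma^t=\frac{\mu r}{n}\sigma_1^\star\gamma^t .
\]
Outside $\Omega$, the matrix $S^t$ vanishes by P.1. For $(i,j)\in\Omega$, apply \eqref{eq:thresh} with $s=S^\star_{ij}$ and $x=(L^\star-L^t)_{ij}$. This gives both claims on $S^t$.
\end{proof}

The next two sections prove Theorem~\ref{thm:ind} by induction on $t$.

\section{Base Case}

At $t=0$ all $A^{0,m}$ and $P^{0,m}$ vanish, so \eqref{eq:inc} and \eqref{eq:prox} hold. Lemma~\ref{lem:had}(a), applied to $A^\star=(P^\star A^\star)P^\star$, gives $\|A^\star\|_\circ\le\kappa u\cdot u$, which is \eqref{eq:err}.

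\section{Induction Steps}

\emph{The plan is to bound the rows of the new iterates in terms of the unknown distance $d_{t+1}$, and then to bound $d_{t+1}$ by a small multiple of $u+d_{t+1}$. In contrast with \textup{\cite{WW}}, the same argument serves for the first iteration and for all later ones.}

\medskip
Assume \eqref{eq:ind} for some $0\le t<T$, and abbreviate
\[
A_m:=A^{t,m},\quad P_m:=P^{t,m},\quad Q_m:=P^{t+1,m},\quad d:=d_{t+1},\quad
\varepsilon:=w\kappa u^2\gamma^t=c\gamma^{t+1}.
\]

\noindent\textbf{Step 1: The Bound for $\|E^{t,m}\|_2$.}
Let $0\le m\le2n$. By \eqref{eq:err} and \eqref{eq:thresh}, the entries of $R_t(A_m)$ are at most $p^{-1}\Ct\kappa u^2\gamma^t$ in modulus, and they vanish outside the support of $\widehat{\Po(S^\star)}$. That support has at most $2\alpha pn$ elements per row. Hence \eqref{eq:param} gives
\begin{equation}\label{eq:E}
\|R_t(A_m)\|_{1,\infty}\le\varepsilon,
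\qquad
\|E^{t,m}\|_2\le\|\Er_t(A_m)\|_2\le\|W\|_2\|A_m-A^\star\|_\circ+\varepsilon\le2\varepsilon .
\end{equation}
In particular \eqref{eq:loo} holds for $m=0$ too, $Q_m=g(A^\star+E^{t,m})$ for every $m$, and Lemma~\ref{lem:trunc} applies with $\eta=2\varepsilon$.

\medskip
\noindent\textbf{Step 2: The Bounds for the Rows.}
For $1\le j\le 2n$, row $j$ of $E^{t,j}$ is zero. So Lemma~\ref{lem:trunc}(b) bounds row $j$ of $Q_j$ and of $A^{t+1,j}-A^\star$. Passing from sequence $j$ to sequence $m$ changes each of these matrices by at most $2d$ in Frobenius norm. Therefore, for $0\le m\le2n$,
\begin{equation}\label{eq:rows}
\|Q_m\|_{2,\infty}\le q:=2u+2d,\qquad \|A^{t+1,m}-A^\star\|_{2,\infty}\le4\varepsilon u+2d .
\end{equation}

\noindent\textbf{Step 3: The Bound for $d$.}
Fix $m\ge1$, and put $D:=A_0-A_m$ and $G:=\Er_t(A_m)$. By Step 1 and P.2,
\[
R_t(A_0)-R_t(A_m)=N\circ D,
\]
where $N$ is symmetric, vanishes outside the support of $\widehat{\Po(S^\star)}$, and has entries at most $K/p$ in modulus. (Take entrywise quotients, with $0/0=0$.) Thus $\|N\|_{1,\infty}\le2\alpha nK\le w$, and $H:=W+N$ satisfies $\|H\|_2\le2w$. Since $\Er_t(A_0)=H\circ D+G$,
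\[
(E^{t,0}-E^{t,m})Q_m=\underbrace{(G-J_mGJ_m)Q_m}_{Z_1}+\underbrace{(H\circ D)Q_m}_{Z_2}.
\]

\noindent\textbf{$\bullet$ Bounding $Z_1$.}
We have $Z_1=e_me_m^\top GQ_m+J_mGe_me_m^\top Q_m$. By \eqref{eq:E} and \eqref{eq:rows}, the second term has Frobenius norm at most $2\varepsilon q$. For the first term,
\[
e_m^\top GQ_m=\big((A_m-A^\star)e_m\big)^\top W_{[m]}Q_m+e_m^\top R_t(A_m)Q_m .
\]
By \eqref{eq:event} and \eqref{eq:E}, this vector has norm at most $w\|A_m-A^\star\|_\infty\,q+\varepsilon q\le2\varepsilon q$. Hence $\|Z_1\|_\F\le4\varepsilon q$.

\smallskip
\noindent\textbf{$\bullet$ Bounding $Z_2$.}
Because $D(I-P_0)=-A_m(I-P_0)$, we can write $D=DP_0+P_mD(I-P_0)$. Apply Lemma~\ref{lem:had}(c) to the first summand, with $X=D$, and Lemma~\ref{lem:had}(b) to the second, with $X=P_m$. This gives
\begin{equation}\label{eq:Z2}
\|Z_2\|_\F\le\|D\|_\F\Big(\max_{1\le j\le 2n}\|P_0H_{[j]}Q_m\|_2+8wuq\Big).
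\end{equation}
For each $j$ we pass to the $j$-th sequence:
\[
P_0H_{[j]}Q_m=P_jW_{[j]}Q_j+P_jN_{[j]}Q_j+(P_0-P_j)H_{[j]}Q_j+P_0H_{[j]}(Q_m-Q_j).
\]
The first term has spectral norm at most $4wuq$, by \eqref{eq:event} and \eqref{eq:inc}. The second equals $\sum_kN_{jk}(P_je_k)(e_k^\top Q_j)$, so it obeys the same bound. For the last two, note that every matrix $Y$ satisfies
\[
\|H_{[j]}Y\|_\F\le\|e_j^\top H\|_2\|Y\|_{2,\infty}\le2w\|Y\|_{2,\infty}.
\]
Since $\|P_0-P_j\|_2\le u$ and $\|Q_m-Q_j\|_2\le2d\le q$, these two terms have norms at most $2wuq$ and $8wuq$. The maximum in \eqref{eq:Z2} is therefore at most $18wuq$. With $\|D\|_\F\le u\gamma^t$ we obtain
\[
\|Z_2\|_\F\le26\,wu^2\gamma^tq\le26\,\varepsilon q .
\]

Now apply Lemma~\ref{lem:trunc}(a) to $E^{t,0}$ and $E^{t,m}$, and take the maximum over $m$:
\[
d\le4\cdot30\,\varepsilon q=240\,\varepsilon(u+d).
\]
Since $\varepsilon\le1/5000$, it follows that $d\le300\,\varepsilon u\le u\gamma^{t+1}$, and so $q\le4u$. This proves \eqref{eq:prox} and \eqref{eq:inc} at time $t+1$.

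\medskip
\noindent\textbf{Step 4: The Bound for $\|A^{t+1,m}-A^\star\|_\circ$.}
By Lemma~\ref{lem:trunc}(c) and \eqref{eq:rows}, for $0\le m\le2n$,
\[
\|A^{t+1,m}-A^\star\|_\circ\le5u\cdot604\,\varepsilon u+16\,\varepsilon u^2=3036\,\varepsilon u^2\le u^2\gamma^{t+1}.
\]
As $\kappa\ge1$, this gives \eqref{eq:err} at time $t+1$ and completes the proof of Theorem~\ref{thm:ind}.\hfill$\square$

\section{Conclusion}

The guarantee of Wang and Wei follows from one concentration event and a short deterministic induction on the iterates and their range projectors. The sampling rate and the outlier fraction enter only through the single number $w$. Because no singular vectors have to be aligned, the dependence on the condition number also improves. We do not claim that the resulting conditions are optimal. It would be interesting to see whether the same approach shortens the analysis of the accelerated method of \cite{FWW} with noisy data.

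\appendix

\section{Supplementary Proofs}\label{app}

\subsection{Proof for Lemma~\ref{lem:had}}

Let $x_i,y_j,v_i,z_j$ be the rows of $X,Y,V,Z$, where $V$ is a test matrix. Then
\begin{align*}
\big\langle(H\circ(XY^\top))Z,\,V\big\rangle
&=\sum_{i,j}H_{ij}\,\langle x_i\otimes v_i,\ y_j\otimes z_j\rangle\\
&\le\|H\|_2\Big(\sum_i\|x_i\|_2^2\|v_i\|_2^2\Big)^{1/2}\Big(\sum_j\|y_j\|_2^2\|z_j\|_2^2\Big)^{1/2}.
\end{align*}
Taking $V$ and $Z$ to be unit column vectors gives (a). Taking the supremum over $\|V\|_\F=1$ gives (b). For (c), observe that row $j$ of $(H\circ(XY^\top))Z$ equals $(e_j^\top X)\,Y^\top H_{[j]}Z$, and sum the squared norms of the rows.\hfill$\square$

\subsection{Proof for Lemma~\ref{lem:trunc}}

Put $Y=A^\star+E$, $Y'=A^\star+E'$ and $\Delta=E-E'$. By Weyl's inequality, every eigenvalue of $Y$ or $Y'$ has modulus at most $\eta$ or at least $1-\eta$. On this set of values, both $f$ and $g$ are $\frac43$-Lipschitz. It also follows that $X:=A-A^\star$ satisfies $\|X\|_2\le\|A-Y\|_2+\|E\|_2\le2\eta$, and that the pseudoinverse of $A$ satisfies $\|A^\dagger\|_2\le8/7$.

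\smallskip
(a) We adapt the classical argument for Lipschitz functions in the Frobenius norm (see \cite[Chapter VII]{Bhatia}). Let $h\in\{f,g\}$. If $Yx=\lambda x$ and $Y'x'=\lambda'x'$, then
\[
x^\top\big(h(Y)-h(Y')\big)x'=\big(h(\lambda)-h(\lambda')\big)\,x^\top x',
\qquad
x^\top\Delta x'=(\lambda-\lambda')\,x^\top x'.
\]
In modulus, the first quantity is at most $\frac43$ times the second. It also vanishes unless $Px=x$ or $P'x'=x'$. Let $\rho$ be the left side of (a). Summing squares over orthonormal eigenbases of $Y$ and $Y'$ gives
\[
\rho\le\tfrac43\big(\|P\Delta\|_\F+\|\Delta P'\|_\F\big).
\]
Since $\|\Delta\|_2\le\frac14$, we have $\|P\Delta\|_\F=\|\Delta P\|_\F\le\|\Delta P'\|_\F+\rho/4$. Thus $\rho\le\frac83\|\Delta P'\|_\F+\rho/3$, which is (a).

\smallskip
(b) Here $e_j^\top Y=e_j^\top A^\star=e_j^\top P^\star A^\star$. From $P=YA^\dagger$ and $A=YP=AP$ we get
\begin{align*}
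e_j^\top P&=e_j^\top P^\star A^\star A^\dagger=e_j^\top P^\star(P-EA^\dagger),\\
e_j^\top X&=-e_j^\top P^\star A^\star(I-P)=e_j^\top P^\star X(I-P).
\end{align*}
These vectors have norms at most $(1+\frac17)u$ and $2\eta u$, respectively.

\smallskip
(c) Since $(I-P)A=0$ and $A^\star(I-P^\star)=0$, we have $(I-P)X(I-P^\star)=0$. Equivalently,
\[
X=PX+XP^\star-(PX)P^\star .
\]
Apply Lemma~\ref{lem:had}(a) to each term, using the symmetry of $X$ and $\|PX\|_{2,\infty}\le2\eta\|P\|_{2,\infty}$.\hfill$\square$

\subsection{Proof for Lemma~\ref{lem:prob}}

We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}. Let $X_k$ be finitely many independent centered $n_1\times n_2$ random matrices with $\|X_k\|_2\le b$, and suppose that $\sum_k\mathbb{E}X_kX_k^\top$ and $\sum_k\mathbb{E}X_k^\top X_k$ have spectral norm at most $v$. Then, for every $s>0$,
\[
\mathbb{P}\Big\{\Big\|\sum_kX_k\Big\|_2\ge s\Big\}\le(n_1+n_2)\exp\Big(-\frac{s^2/2}{v+bs/3}\Big).
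\]
Take $s=w$, $b=1/p$, $v=n/p$ and $n_1,n_2\le2n$. By $w\le n$ and \eqref{eq:param}, the right side is then at most $4n\exp(-pw^2/(3n))\le4n^{1-a}$.

The variables $1-\delta_{ij}/p$ are independent and centered, and their moduli and variances are at most $1/p$. So these values of $b$ and $v$ are valid for $\sum_{i,j}(1-\delta_{ij}/p)e_ie_j^\top$, whose spectral norm is $\|W\|_2$.

For \eqref{eq:event}, condition on all indicators that do not appear in $W_{[j]}$. This fixes $Y$ and $Z:=P^{t+1,j}$. If either matrix is zero there is nothing to prove. Otherwise, rescale so that $\|Y\|_{2,\infty}=\|Z\|_{2,\infty}=1$. Row $j$ of $W$ has $n$ independent random entries and is zero elsewhere. In
\[
Y^\top W_{[j]}Z=\sum_kW_{jk}\,(Y^\top e_k)(e_k^\top Z),
\]
each of these entries multiplies a fixed matrix of norm at most $1$. Hence the same $b$ and $v$ are valid again.

There are at most $1+4nT\le5nT$ inequalities in all, and a union bound finishes the proof.\hfill$\square$

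\end{document}
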